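\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\HH{\mathcal{H}}
\def\xx{\boldsymbol{x}}
\def\yy{\boldsymbol{y}}
\def\zz{\boldsymbol{z}}
\def\zero{\boldsymbol{0}}
\def\one{\boldsymbol{1}}
\def\KG{\operatorname{KG}}
\def\alt{\operatorname{alt}}
\def\first{\operatorname{first}}

\title[The alternative Kneser coloring lemma for products]{A short proof of the alternative Kneser coloring lemma for categorical products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alishahi, Hajiabolhassan, and Meunier ({\em European Journal of Combinatorics}, 2017) extended Chen's alternative Kneser coloring lemma to categorical products of Kneser graphs of nice hypergraphs. We derive their theorem, in full generality, from one application of the Borsuk--Ulam theorem. The colorful subgraph is read off directly from a zero of an explicit odd map. Fan's lemma, the parity count, and the induction on the colors are no longer needed.
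\end{abstract}

\maketitle

\section{Introduction}

Lov\'asz~\cite{Lo78} used the Borsuk--Ulam theorem to show that the Kneser graph $\KG(n,k)$ has chromatic number $t=n-2k+2$. Much later, Chen~\cite{Ch11} found a pattern common to all its optimal colorings. Write $K^*_{t,t}$ for $K_{t,t}$ minus a perfect matching. His {\em alternative Kneser coloring lemma} says that, for $k\geq 2$, every proper $t$-coloring of $\KG(n,k)$ has a copy of $K^*_{t,t}$ with all $t$ colors on each side. This settled the conjecture of Johnson, Holroyd, and Stahl~\cite{JHS97} that the circular chromatic number of $\KG(n,k)$ is also $t$.

Alishahi, Hajiabolhassan, and Meunier generalized the lemma as follows. For a hypergraph $\HH$, the {\em general Kneser graph} $\KG(\HH)$ is the disjointness graph of the edges of $\HH$. In the {\em categorical product} $G_1\times\cdots\times G_s$, two tuples of vertices are adjacent when they are adjacent in every coordinate. Nice hypergraphs are defined in Section~\ref{subsec:alt}. They include the complete $k$-uniform hypergraphs on $n\geq 2k\geq 4$ vertices.

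\begin{theorem}[{\cite[Theorem~5]{AHM17}}]\label{thm:main}
Suppose that $\HH_1,\ldots,\HH_s$ are nice, and put $t=\min_j\chi(\KG(\HH_j))$. For every proper coloring of $\KG(\HH_1)\times\cdots\times\KG(\HH_s)$ with $t$ colors, this graph has a copy of $K^*_{t,t}$ in which each side carries all $t$ colors.
\end{theorem}

Our purpose is to give a simpler proof of this theorem.

\medskip

Chen's argument was shortened by Chang, Liu, and Zhu~\cite{CLZ13}, and again by Liu and Zhu~\cite{LZ16}. These three proofs treat a single graph $\KG(n,k)$ and rest on Fan's lemma~\cite{Fa52}. Hara~\cite{Hara} gave a homological proof of the Johnson--Holroyd--Stahl conjecture, by way of a Borsuk--Ulam type theorem for cell complexes. The only proof of Theorem~\ref{thm:main} that we know of is the original one, which follows Chen's strategy. It applies the oddness assertion of Fan's lemma to two labelings, compares the counts to get two alternating chains through opposite sign vectors, determines the shape of both chains, and matches them by induction on the colors.

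We use labels that are vectors instead of integers. The label of a sign vector records the colors seen on its positive side minus the colors seen on its negative side. The new point is that, at certain ``critical'' sign vectors, each side is also allowed to see the colors that are one vertex away. With this rule, labels along a chain cannot cancel each other. The Borsuk--Ulam theorem must therefore return a single critical vector whose two sides see the same colors, and such a vector gives the required $K^*_{t,t}$ at once. This replaces Lemmas~1 and~2 and Claims~3, 4, and~5 of~\cite{AHM17}.

The remaining ingredients come from earlier work. Labeling sign vectors to study Kneser colorings is Matou\v{s}ek's method~\cite{Ma04}, and the labeling by alternation appears in~\cite{Zi02,Me11,AH15}. For products we add up one rank per factor. This idea is due to Hajiabolhassan and Meunier~\cite{HM16}, and our ranks are a lighter version of those in~\cite{AHM17}.

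\medskip

Section~\ref{sec:tools} contains the definitions and the form of the Borsuk--Ulam theorem that we need. This theorem is the only result that the proof takes for granted. Section~\ref{sec:proof} gives the main argument, which already covers one factor, and then applies it to products.

\section{Combinatorial and topological tools}\label{sec:tools}

\subsection{Alternation and nice hypergraphs}\label{subsec:alt}

For $\xx\in\{+,-,0\}^n$, let $\xx^+$, $\xx^-$, and $\xx^0$ be the sets of positions in $[n]=\{1,\ldots,n\}$ where $\xx$ equals $+$, $-$, and $0$. Put $|\xx|=|\xx^+|+|\xx^-|$. We write $\xx\preceq\yy$ if $\xx^+\subseteq\yy^+$ and $\xx^-\subseteq\yy^-$. Let $\alt(\xx)$ be the largest length of a subsequence of nonzero entries of $\xx$ with alternating signs, and let $\first(\xx)$ be the first nonzero entry of $\xx$. Both are $0$ for $\xx=\zero$. We have
\begin{equation}\label{eq:alt}
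\xx\preceq\yy\quad\Longrightarrow\quad\alt(\xx)\leq\alt(\yy),\ \text{ with equality only if }\first(\xx)=\first(\yy).
\end{equation}
Indeed, a longest alternating subsequence of $\xx\neq\zero$ starts with $\first(\xx)$, and if $\first(\yy)$ is the opposite sign, it can be put in front of this subsequence. The case $\xx=\zero$ is clear.

Hypergraphs are finite and their edges are nonempty. Given a hypergraph $\HH$ on $[n]$, we call $\xx$ {\em edge-free}, {\em one-sided}, or {\em two-sided} according to whether none, exactly one, or both of $\xx^+$ and $\xx^-$ contain an edge of $\HH$.

Following~\cite{AHM17}, a hypergraph $\HH$ with at least one edge and no singleton (edge of size one) is {\em nice} if its vertices can be numbered $1,\ldots,n$ so that, with $a=\max\{\alt(\xx):\xx\text{ is edge-free}\}$,
\begin{itemize}
\item[(N1)] $\chi(\KG(\HH))=n-a$, and
\item[(N2)] every edge-free $\xx$ with $\alt(\xx)\geq a$ satisfies $|\xx|\leq a$.
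\end{itemize}
We always fix such a numbering. As there is no singleton, $a\geq 1$, and so $1\leq\chi(\KG(\HH))<n$.

\subsection{Critical vectors}\label{subsec:crit}

Let $\HH$ be a hypergraph on $[n]$. A sign vector $\zz$ is {\em $t$-critical} if it is $\preceq$-maximal among the edge-free vectors and has exactly $t$ zero entries. By maximality, for every $u\in\zz^0$ there are then edges
\begin{equation}\label{eq:edges}
e_u\subseteq\zz^+\cup\{u\}\qquad\text{and}\qquad f_u\subseteq\zz^-\cup\{u\}.
\end{equation}
However these edges are chosen, both contain $u$, and $e_u\cap f_v=\varnothing$ for $u\neq v$. If $\HH$ has no singleton, the $2t$ edges are distinct, so they form a copy of $K^*_{t,t}$ in $\KG(\HH)$. The task is to find such a copy with the right colors.

Niceness will be used through the next lemma.

\begin{lemma}\label{lem:nice}
Let $\HH$ be a nice hypergraph on $[n]$ and let $t\leq\chi(\KG(\HH))$. Every edge-free $\xx$ satisfies $\alt(\xx)\leq n-t$. If equality holds, then $\xx$ is $t$-critical.
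\end{lemma}

\begin{proof}
By (N1), $\alt(\xx)\leq a\leq n-t$. If $\alt(\xx)=n-t$, then by (N2) every edge-free $\yy\succeq\xx$ satisfies $|\yy|\leq a=\alt(\xx)\leq|\xx|$. Hence $\yy=\xx$ and $|\xx|=n-t$.
\end{proof}

\subsection{The Borsuk--Ulam theorem}

The Borsuk--Ulam theorem states that every continuous map $g$ from the sphere $S^{n-1}$ to $\R^{n-1}$ with $g(-p)=-g(p)$ for all $p$ has a zero; see~\cite[Theorem~2.1.1]{Ma03}. We use it in the following standard form.

\begin{lemma}\label{lem:BU}
Let $\lambda:\{+,-,0\}^n\setminus\{\zero\}\to\R^{n-1}$ satisfy $\lambda(-\xx)=-\lambda(\xx)$ for all $\xx$. Then there are a nonempty chain $\xx_1\prec\cdots\prec\xx_m$ and reals $w_1,\ldots,w_m>0$ with $\sum_k w_k\lambda(\xx_k)=0$.
\end{lemma}

\begin{proof}
The chains of nonzero sign vectors are the simplices of the barycentric subdivision of the boundary of the cross-polytope in $\R^n$. Extend $\lambda$ affinely over each simplex. The extension is a continuous odd map on a centrally symmetric $(n-1)$-sphere, so it has a zero. This zero lies in the relative interior of some simplex.
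\end{proof}

By a {\em Tucker labeling} we mean a map $\ell:\{+,-,0\}^n\setminus\{\zero\}\to\Z\setminus\{0\}$ such that $\ell(-\xx)=-\ell(\xx)$ for all $\xx$, and $\ell(\xx)\neq-\ell(\yy)$ whenever $\xx\preceq\yy$. By~\eqref{eq:alt}, the map $\xx\mapsto\first(\xx)\alt(\xx)$ is an example.

\section{The alternative Kneser coloring lemma and its generalization}\label{sec:proof}

\subsection{The main argument}

\begin{proposition}\label{prop:key}
Let $\HH$ be a hypergraph on $[n]$ with no singleton, and let $1\leq t<n$. Suppose that there is a Tucker labeling $\ell$ such that every nonzero edge-free $\xx$ with $|\ell(\xx)|\geq n-t$ is $t$-critical. Then, for every proper coloring $c$ of $\KG(\HH)$ with color set $[t]$, there is a copy of $K^*_{t,t}$ in which each side carries all $t$ colors.
\end{proposition}

\begin{proof}
We say ``critical'' for ``$t$-critical''. For a nonzero sign vector $\xx$, define
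$$
C(\xx)=\begin{cases}
\{c(e):\ e\in E(\HH),\ e\subseteq\xx^+\cup\{u\}\text{ for some }u\in\xx^0\} & \text{if $\xx$ is critical,}\\
\{c(e):\ e\in E(\HH),\ e\subseteq\xx^+\} & \text{otherwise.}
\end{cases}
$$
Let $\alpha(\xx)\in\R^{n-t-1}$ have $i$th coordinate $1$ if $\ell(\xx)=i$, $-1$ if $\ell(\xx)=-i$, and $0$ otherwise. Let
$$\beta(\xx)=\one_{C(\xx)}-\one_{C(-\xx)}\in\R^t,$$
where $\one_A$ is the indicator vector of $A\subseteq[t]$. Lemma~\ref{lem:BU}, applied to $\lambda=(\alpha,\beta)$, gives a chain $\xx_1\prec\cdots\prec\xx_m$ with the following property, which the chain $-\xx_1\prec\cdots\prec-\xx_m$ shares:
\begin{equation}\label{eq:balance}
\text{on the chain, each coordinate of $\lambda$ is identically zero or takes both signs.}
\end{equation}
Since $\ell$ is a Tucker labeling, no coordinate of $\alpha$ takes both signs on a chain. Thus $\alpha(\xx_k)=0$, that is, $|\ell(\xx_k)|\geq n-t$, for all $k$. Every edge-free member of the chain is therefore critical. By the maximality of critical vectors, only $\xx_1$ can be edge-free.

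We claim that the chain consists of one critical vector. If not, let $\yy$ be its first member that is not edge-free. Negating the whole chain if necessary, we choose an edge $e\subseteq\yy^+$ as follows.
\begin{itemize}
\item If $\yy=\xx_1$, we may assume that $\yy^+$ contains an edge, and we let $e$ be such an edge.
\item If $\yy=\xx_2$, then $\xx_1$ is critical, and we may assume that some $u\in\xx_1^0$ lies in $\yy^+$. We let $e$ be an edge contained in $\xx_1^+\cup\{u\}$.
\end{itemize}
In both cases $c(e)\in C(\xx_k)$ for all $k$. On the other hand, $c(e)\notin C(-\yy)$, because the edges contained in $\yy^-$ are disjoint from $e$. So coordinate $c(e)$ of $\beta$ is nonnegative on the chain and equals $1$ at $\yy$. This contradicts~\eqref{eq:balance} and proves the claim.

We have thus found a critical vector $\zz$ with $\beta(\zz)=0$, that is, with $C(\zz)=C(-\zz)$. For each $u\in\zz^0$, choose an edge $e_u\subseteq\zz^+\cup\{u\}$. Its color lies in $C(-\zz)$, so it is also the color of an edge $f_u\subseteq\zz^-\cup\{v\}$ for some $v\in\zz^0$. Edges of the same color intersect, which forces $v=u$. The edges $e_u$ and $f_u$ are therefore as in~\eqref{eq:edges} and form a copy of $K^*_{t,t}$. For distinct $u,v\in\zz^0$, the edges $e_u$ and $f_v$ are disjoint, so $c(e_u)\neq c(f_v)=c(e_v)$. Hence each side carries $t$ distinct colors.
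\end{proof}

Taking $\ell(\xx)=\first(\xx)\alt(\xx)$ and using Lemma~\ref{lem:nice}, we obtain Theorem~\ref{thm:main} for $s=1$, and in particular Chen's lemma.

\subsection{Proof of Theorem~\ref{thm:main}}

A product of general Kneser graphs is again a general Kneser graph, so it remains to supply a Tucker labeling for it. As in~\cite{AHM17}, the values $t\leq2$ need no topology and are treated separately. Let $n_j$ be the number of vertices of $\HH_j$.

\begin{proof}[Proof of Theorem~\ref{thm:main} when $t\leq 2$]
Say $\chi(\KG(\HH_1))=t$. By (N1) and Lemma~\ref{lem:nice}, $\HH_1$ has a $t$-critical vector, so $\KG(\HH_1)$ contains $K^*_{t,t}$. If $t=1$, the product thus has at least two vertices, which is all that is required. If $t=2$, then $\KG(\HH_1)$ has two vertex-disjoint edges and every other factor has an edge, so the product has two vertex-disjoint edges. Each of them has both colors. Putting their ends of color $1$ on opposite sides gives the required $K^*_{2,2}$.
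\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $t\geq 3$]
Put $n=\sum_jn_j$, so that $n>t$. Place the vertex sets of $\HH_1,\ldots,\HH_s$ on consecutive blocks of $[n]$, and let $\HH$ be the hypergraph whose edges are the unions $e_1\cup\cdots\cup e_s$ with $e_j\in E(\HH_j)$. It has no singleton, and
$$\KG(\HH)\cong\KG(\HH_1)\times\cdots\times\KG(\HH_s).$$

Give each $\yy\in\{+,-,0\}^{n_j}$ a rank $r_j(\yy)$ and a sign $\varepsilon_j(\yy)$, according to its type with respect to $\HH_j$:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
\text{type of }\yy & r_j(\yy) & \varepsilon_j(\yy) & n_j-r_j(\yy)\\ \hline
\text{edge-free} & \alt(\yy) & \first(\yy) & \geq t\\
\text{one-sided} & \min(|\yy|,\,n_j-t+1) & \text{the side containing an edge} & \geq t-1\\
\text{two-sided} & |\yy| & \first(\yy) & \geq 0
\end{array}
$$
The first bound in the last column is Lemma~\ref{lem:nice}. Note that $r_j(\yy)\leq|\yy|$, and that $r_j(\yy)=0$ exactly when $\yy=\zero$. For a nonzero $\xx\in\{+,-,0\}^n$ with blocks $\xx(1),\ldots,\xx(s)$, set
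$$\ell(\xx)=\varepsilon_p(\xx(p))\sum_{j=1}^s r_j(\xx(j)),$$
where $\xx(p)$ is the first nonzero block. We check the two hypotheses of Proposition~\ref{prop:key} on $\ell$.

\begin{claim}
The map $\ell$ is a Tucker labeling.
\end{claim}

Clearly $\ell(-\xx)=-\ell(\xx)\neq0$. We show that $\yy\prec\yy'$ implies $r_j(\yy)\leq r_j(\yy')$, with equality only if $\varepsilon_j(\yy)=\varepsilon_j(\yy')$.
\begin{itemize}
\item If both vectors are edge-free, this is~\eqref{eq:alt}.
\item If both are one-sided, the inequality is clear and the side containing an edge is the same.
\item If $\yy$ is edge-free and $\yy'$ is one-sided, then $r_j(\yy)\leq\min(|\yy|,n_j-t)<r_j(\yy')$.
\item If $\yy'$ is two-sided, then $r_j(\yy)\leq|\yy|<|\yy'|=r_j(\yy')$.
\end{itemize}
Consequently, if $\xx\preceq\xx'$ and $|\ell(\xx)|=|\ell(\xx')|$, then corresponding blocks have equal ranks and equal signs, and so $\ell(\xx)=\ell(\xx')$.

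\begin{claim}
If $\xx\neq\zero$ is edge-free for $\HH$ and $|\ell(\xx)|\geq n-t$, then $\xx$ is $t$-critical for $\HH$.
\end{claim}

The nonnegative numbers $d_j=n_j-r_j(\xx(j))$ have sum at most $t$. Since $2(t-1)>t$, the table shows that there is an index $q$ such that $\xx(j)$ is two-sided for all $j\neq q$. A vector $\xx'\succeq\xx$ is therefore edge-free for $\HH$ if and only if $\xx'(q)$ is edge-free for $\HH_q$. In particular $\xx(q)$ is edge-free, which forces $d_q=t$ and $d_j=0$ for $j\neq q$. Thus $\xx(q)$ is $t$-critical by Lemma~\ref{lem:nice}, and the other blocks have no zero entry. It follows that $\xx$ is a maximal edge-free vector with exactly $t$ zero entries.

\medskip

The theorem now follows from Proposition~\ref{prop:key}.
\end{proof}

\subsection*{Remark}
It is observed in~\cite{AHM17} that the theorem survives if, besides nice factors attaining $t$, one allows factors $\HH_j$ that need not be nice but can be numbered so that all edge-free vectors have alternation less than $n_j-t$. The proof above covers this extension without change, since such a factor trivially satisfies the conclusion of Lemma~\ref{lem:nice}.

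\begin{thebibliography}{99}

\bibitem{AH15}
M.~Alishahi and H.~Hajiabolhassan, On the chromatic number of general Kneser hypergraphs, {\em J. Combin. Theory Ser. B} 115 (2015), 186--209.

\bibitem{AHM17}
M.~Alishahi, H.~Hajiabolhassan, and F.~Meunier, Strengthening topological colorful results for graphs, {\em European J. Combin.} 64 (2017), 27--44. Statements are numbered as in arXiv:1606.02544.

\bibitem{CLZ13}
G.~J.~Chang, D.~D.-F.~Liu, and X.~Zhu, A short proof for Chen's Alternative Kneser Coloring Lemma, {\em J. Combin. Theory Ser. A} 120 (2013), 159--163.

\bibitem{Ch11}
P.-A.~Chen, A new coloring theorem of Kneser graphs, {\em J. Combin. Theory Ser. A} 118 (2011), 1062--1071.

\bibitem{Fa52}
K.~Fan, A generalization of Tucker's combinatorial lemma with topological applications, {\em Ann. of Math.} 56 (1952), 431--437.

\bibitem{HM16}
H.~Hajiabolhassan and F.~Meunier, Hedetniemi's conjecture for Kneser hypergraphs, {\em J. Combin. Theory Ser. A} 143 (2016), 42--55.

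\bibitem{Hara}
Y.~Hara, A Borsuk--Ulam type theorem and equivariant simplicial maps (in Japanese), {\em RIMS K\^oky\^uroku}, no.~2060.

\bibitem{JHS97}
A.~Johnson, F.~C.~Holroyd, and S.~Stahl, Multichromatic numbers, star chromatic numbers and Kneser graphs, {\em J. Graph Theory} 26 (1997), 137--145.

\bibitem{LZ16}
D.~D.-F.~Liu and X.~Zhu, A combinatorial proof for the circular chromatic number of Kneser graphs, {\em J. Comb. Optim.} 32 (2016), 765--774.

\bibitem{Lo78}
L.~Lov\'asz, Kneser's conjecture, chromatic number, and homotopy, {\em J. Combin. Theory Ser. A} 25 (1978), 319--324.

\bibitem{Ma03}
J.~Matou\v{s}ek, {\em Using the Borsuk--Ulam Theorem}, Universitext, Springer, 2003.

\bibitem{Ma04}
J.~Matou\v{s}ek, A combinatorial proof of Kneser's conjecture, {\em Combinatorica} 24 (2004), 163--170.

\bibitem{Me11}
F.~Meunier, The chromatic number of almost stable Kneser hypergraphs, {\em J. Combin. Theory Ser. A} 118 (2011), 1820--1828.

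\bibitem{Zi02}
G.~M.~Ziegler, Generalized Kneser coloring theorems with combinatorial proofs, {\em Invent. Math.} 147 (2002), 671--691.

\end{thebibliography}

\end{document}
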